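\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fur}{\mathcal{F}}
\newcommand{\sch}{\mathcal{S}}

\begin{document}

\title[Strichartz estimates in Wiener amalgam spaces]{A Short Proof of the Strichartz Estimates in Wiener Amalgam Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strichartz estimates of Cordero and Nicola in Wiener amalgam spaces, including the endpoint and all the retarded estimates. They are deduced from one absolutely convergent bilinear estimate in phase space. On bounded time intervals the Schr\"odinger flow is dominated there by free transport, and this reduces the endpoint to an elementary inequality for functions of one variable. Neither dyadic decompositions nor the interpolation theory of amalgam spaces are needed.
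\end{abstract}

\maketitle

\section{Introduction}
The solution $u(t)=e^{it\Delta}u_0$ of the Cauchy problem
\[
\begin{cases}
i\partial_tu+\Delta u=0,\qquad (t,x)\in\R\times\R^d,\ d\geq1,\\
u(0,x)=u_0(x),
\end{cases}
\]
obeys the Strichartz estimates
\[
\|e^{it\Delta}u_0\|_{L^q_tL^r_x}\lesssim\|u_0\|_{L^2}
\]
whenever $q,r\geq2$, $2/q+d/r=d/2$ and $(q,r,d)\neq(2,\infty,2)$; see \cite{GV,KT}. A Lebesgue norm uses one exponent to measure both local regularity and decay. In Feichtinger's Wiener amalgam space $W(B,C)$ \cite{F}, the former is measured in $B$ and the latter in $C$. Cordero and Nicola \cite{CN} established the following Strichartz estimates in these spaces.

\begin{theorem}\label{main}
Assume that $4<q,\tilde q\leq\infty$, $2\leq r,\tilde r\leq\infty$ and
\[
\frac2q+\frac dr=\frac2{\tilde q}+\frac d{\tilde r}=\frac d2.
\]
The following homogeneous, dual homogeneous and retarded estimates hold:
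\begin{equation}\label{hom}
\|e^{it\Delta}u_0\|_{W(L^{q/2},L^q)_tW(\Fur L^{r'},L^r)_x}\lesssim\|u_0\|_{L^2},
\end{equation}
\begin{equation}\label{dual}
\Big\|\int e^{-is\Delta}F(s)\,ds\Big\|_{L^2}\lesssim\|F\|_{W(L^{(\tilde q/2)'},L^{\tilde q'})_tW(\Fur L^{\tilde r},L^{\tilde r'})_x},
\end{equation}
\begin{multline}\label{ret}
\Big\|\int_{s<t}e^{i(t-s)\Delta}F(s)\,ds\Big\|_{W(L^{q/2},L^q)_tW(\Fur L^{r'},L^r)_x}\\
\lesssim\|F\|_{W(L^{(\tilde q/2)'},L^{\tilde q'})_tW(\Fur L^{\tilde r},L^{\tilde r'})_x}.
\end{multline}
\end{theorem}

They also reached the endpoint
\[
P=\big(4,\,2d/(d-1)\big),\qquad d\geq2,
\]
at the price of a Lorentz space in the local component.

\begin{theorem}\label{end}
Let $d\geq2$. Estimates \eqref{hom}, \eqref{dual} and \eqref{ret} remain true when one or both of the pairs equal $P$, provided that $\Fur L^{r'}$ is changed to $\Fur L^{r',2}$ if $(q,r)=P$, and $\Fur L^{\tilde r}$ is changed to $\Fur L^{\tilde r,2}$ if $(\tilde q,\tilde r)=P$.\footnote{For the retarded estimate, the statement in the arXiv version of \cite{CN} prints $\tilde r'$ for $\tilde r$ in this last substitution. The form given here is the one proved there.}
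\end{theorem}

The purpose of this paper is to give a simpler proof of both theorems. The original one relies on the convolution, duality and complex interpolation theorems for amalgam spaces. At the endpoint it follows Keel and Tao \cite{KT}: it needs a dyadic decomposition in time, a two-parameter family of estimates derived from Theorem \ref{main}, bilinear real interpolation, and a real interpolation theorem for amalgam spaces. We use none of these. Apart from basic facts on Lorentz spaces and the short-time Fourier transform, we quote only the Riesz--Thorin theorem and the one-dimensional Hardy--Littlewood--Sobolev inequality.

Here is the idea. The short-time Fourier transform turns the amalgam norms into mixed norms, and the propagator into an integral operator with a Gaussian kernel. We show that the $TT^*$ form of this operator is bounded even with the absolute value \emph{inside} the time integrals. The cut-off $s<t$ is then harmless, and all the estimates follow by duality and H\"older's inequality. To bound the form we cut time into unit intervals. Distant intervals are controlled by the dispersive estimate for every $q\geq4$, and so are neighbouring ones if $q>4$. This gives Theorem \ref{main}, by the usual $TT^*$ scheme but without any theory of amalgam spaces.

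The main simplification concerns the one remaining case, that of neighbouring intervals for $q=4$. There the kernel is dominated by free transport followed by a fixed Gaussian convolution. No cancellation is left, so we can argue on each line of space-time separately. What is needed on a line is the elementary Lemma \ref{line}.

Several ingredients have antecedents. The fixed time estimate of Proposition \ref{fixed}, and the use of H\"older's inequality to pass between retarded estimates, are in \cite{CN}; we prove both again. It is well known that the short-time Fourier transform of a solution follows the classical flow, see for instance \cite{KKI}. Takizawa \cite{T} used this to obtain dispersive bounds, and from them local in time versions of both theorems, for potentials of at most quadratic growth. Quadratic potentials had been treated in \cite{CN2}.

Strichartz estimates for free transport go back to Castella and Perthame \cite{CP}. Their endpoint fails in Lebesgue spaces \cite{BBGL}, and a substitute in a real interpolation space was given in \cite{KT}. The estimate for sets that we use, Lemma \ref{sets}, is not new: Hadama and Toyoshima \cite{HT} recently deduced it, by a semiclassical limit, from their endpoint theorem for orthonormal systems. Their proof splits pairs of times into near and far ones, at a distance that depends on two dyadic levels of a weight. Hadama \cite{H} used the same device to reprove the Keel--Tao theorem in Lebesgue and Lorentz spaces. The splitting in Lemma \ref{line} is a scalar, continuous version of this device. Our contribution at this point is to perform it on a single line and to majorize the far region by a product, which removes the operator estimates and the sums over levels. No result of these papers is used below.

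Section \ref{spaces} transfers the problem to phase space, and Section \ref{fixedtime} computes the kernel. Theorems \ref{main} and \ref{end} are proved in Sections \ref{nonend} and \ref{endcase}.

\medskip\noindent
\textbf{Notation.} We write $\Fur f(\xi)=\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, so that $e^{it\Delta}$ has symbol $e^{-4\pi^2it|\xi|^2}$. Points of the phase space $\R^{2d}$ are denoted by $z=(x,\xi)$ and $w=(y,\eta)$. In a mixed norm such as $L^r_xL^{r'}_\xi$, the norm on the right is taken first. The constants implied by $\lesssim$ and $\asymp$ depend only on $d$, the exponents and the windows. Integrals of distribution-valued functions are understood in the weak sense.

\section{Function Spaces}\label{spaces}

\noindent\textbf{Lorentz spaces (\cite[Section 1.4]{G}).}
For $1<p<\infty$, the space $L^{p,2}(\R^d)$ carries a norm such that
\begin{equation}\label{lorentz}
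\|u\|_{L^{p,2}}^2\asymp\int_0^\infty\lambda\,|\{|u|>\lambda\}|^{2/p}\,d\lambda.
\end{equation}
Its dual is $L^{p',2}$, and $L^{p,2}\subset L^p$ if $p\geq2$. If $1<p_0<2$, $0<\theta<1$ and $1/p=\theta/p_0+(1-\theta)/2$, then
\begin{equation}\label{lorholder}
\|u\|_{L^p}\lesssim\|u\|_{L^{p_0,2}}^\theta\|u\|_{L^2}^{1-\theta}.
\end{equation}
To see this, multiply the bound $|\{|u|>\lambda\}|\lesssim\min\{\lambda^{-p_0}\|u\|_{L^{p_0,2}}^{p_0},\lambda^{-2}\|u\|_{L^2}^2\}$ by $\lambda^{p-1}$ and integrate.

\medskip\noindent\textbf{Two classical inequalities.}
For $2<p<\infty$ and non-negative $a,b$ on $\R$, the Hardy--Littlewood--Sobolev inequality \cite[Chapter V]{S} states that
\begin{equation}\label{hls}
\iint|t-s|^{-2/p}a(s)b(t)\,ds\,dt\lesssim\|a\|_{L^{p'}}\|b\|_{L^{p'}}.
\end{equation}
Applied to functions that are constant on the intervals $I_n=[n,n+1)$, $n\in\Z$, it gives
\begin{equation}\label{dhls}
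\sum_{m,n}(1+|m-n|)^{-2/p}a_mb_n\lesssim\|a\|_{\ell^{p'}}\|b\|_{\ell^{p'}}.
\end{equation}
We need one case of the Riesz--Thorin theorem for mixed norms \cite{BP}. If a linear contraction of $L^2(\R^{2d})$ has norm at most $M$ from $L^1_xL^\infty_\xi$ to $L^\infty_xL^1_\xi$, then it has norm at most $M^{1-2/r}$ from $L^{r'}_xL^r_\xi$ to $L^r_xL^{r'}_\xi$, for $2\leq r<\infty$.

\medskip\noindent\textbf{Wiener amalgam spaces (\cite{F,FS,Gr}).}
Given a non-zero window $\gamma\in C_0^\infty$, the norm of $f$ in $W(B,L^p)$ is the $L^p$ norm of $x\mapsto\|f\,\gamma(\cdot-x)\|_B$. In the time variable we use the equivalent norm
\[
\|a\|_{W(L^p,L^q)}=\big\|\,(\|a\|_{L^p(I_n)})_{n\in\Z}\big\|_{\ell^q}.
\]
In the space variable we use the Gaussian window $g(x)=2^{d/4}e^{-\pi|x|^2}$. Put $g_z=e^{2\pi i\xi\cdot(\cdot)}g(\cdot-x)$, and define the short-time Fourier transform and its adjoint by
\[
Vf(z)=\langle f,g_z\rangle,\qquad V^*\Phi=\int\Phi(w)g_w\,dw.
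\]
Then $V:L^2(\R^d)\to L^2(\R^{2d})$ is an isometry, and $V^*V$ is the identity on $\sch'$. If $B$ is a Lebesgue space or one of the above Lorentz spaces, then
\begin{equation}\label{stft}
\|f\|_{W(\Fur B,L^p)}\asymp\|Vf\|_{L^p_xB_\xi}.
\end{equation}
Indeed, with $\bar\gamma$ in place of $g$ this is the definition. The transforms for any two Schwartz windows are bounded in modulus by convolutions of each other with an integrable function \cite[Lemma 11.3.3]{Gr}, so Minkowski's inequality applies.

We call $(q,r)$ \emph{admissible} if it is allowed in Theorem \ref{main} or equals $P$. Then $r$ is finite and is determined by $q$. For functions $\Phi(t,x,\xi)$ we introduce the spaces
\[
X_q=W(L^{q/2},L^q)_tL^r_xL^{r'}_\xi,\qquad
Y_q=W(L^{(q/2)'},L^{q'})_tL^{r'}_xL^r_\xi,
\]
where, for $q=4$, we replace $L^{r'}_\xi$ by $L^{r',2}_\xi$ and $L^r_\xi$ by $L^{r,2}_\xi$. In particular $X_\infty=L^\infty_tL^2_z$ and $Y_\infty=L^1_tL^2_z$. By \eqref{stft}, the space-time norms in Theorems \ref{main} and \ref{end} are equivalent to $\|Vu\|_{X_q}$ and $\|VF\|_{Y_{\tilde q}}$.

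By a \emph{test function} we mean a bounded measurable function with compact support. Test functions are dense in $Y_q$, because all its exponents are finite. H\"older's inequality and its converse, applied in one variable after another, give for locally integrable $\Phi$
\begin{equation}\label{duality}
\iint|\Phi\Psi|\,dz\,dt\lesssim\|\Phi\|_{X_q}\|\Psi\|_{Y_q},\qquad
\|\Phi\|_{X_q}\lesssim\sup|\langle\Phi,\Psi\rangle|,
\end{equation}
the supremum being over test functions with $\|\Psi\|_{Y_q}\leq1$.

\begin{lemma}\label{convex}
If $(q,r)$ and $(\tilde q,\tilde r)$ are admissible, $\tilde q<q<\infty$ and $\theta=\tilde q/q$, then
\[
\|\Phi\|_{X_q}\lesssim\|\Phi\|_{X_{\tilde q}}^\theta\|\Phi\|_{X_\infty}^{1-\theta}.
\]
\end{lemma}
\begin{proof}
We have $(1/q,1/r)=\theta(1/\tilde q,1/\tilde r)+(1-\theta)(0,1/2)$. Apply H\"older's inequality in $\xi$, $x$, $t$ and $n$, using \eqref{lorholder} for the first step if $\tilde q=4$.
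\end{proof}

\section{Fixed time estimates}\label{fixedtime}
In phase space the propagator becomes
\[
U(t)=Ve^{it\Delta}V^*.
\]
This is a contraction of $L^2(\R^{2d})$, with $U(t)^*=U(-t)$ and with kernel $\langle e^{it\Delta}g_w,g_z\rangle$. Let $K_t(z,w)$ be the modulus of the kernel.

\begin{lemma}
With $\sigma=(1+4\pi^2t^2)^{1/2}$,
\begin{equation}\label{kernel}
K_t(z,w)=\sigma^{-d/2}\exp\Big(-\frac\pi2|\xi-\eta|^2-\frac\pi{2\sigma^2}|x-y-2\pi t(\xi+\eta)|^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
By Plancherel's theorem,
\[
K_t(z,w)=\Big|\int e^{-4\pi^2it|\zeta|^2+2\pi i(x-y)\cdot\zeta}g(\zeta-\eta)g(\zeta-\xi)\,d\zeta\Big|.
\]
Translate $\zeta$ by $(\xi+\eta)/2$, and set $c=2+4\pi it$ and $b=x-y-2\pi t(\xi+\eta)$. We find
\[
K_t(z,w)=2^{d/2}e^{-\pi|\xi-\eta|^2/2}\Big|\int e^{-\pi c|\zeta|^2+2\pi ib\cdot\zeta}\,d\zeta\Big|.
\]
The integral equals $c^{-d/2}e^{-\pi|b|^2/c}$, where $|c|=2\sigma$ and $\operatorname{Re}(1/c)=1/(2\sigma^2)$.
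\end{proof}

\begin{proposition}\label{fixed}
If $(q,r)$ is admissible and $t\neq0$, then
\[
\|U(t)\Phi\|_{L^r_xL^{r'}_\xi}\lesssim\big(|t|^{-4/q}+|t|^{-2/q}\big)\|\Phi\|_{L^{r'}_xL^r_\xi}.
\]
\end{proposition}
\begin{proof}
Integrating \eqref{kernel} in the variables $\xi-\eta$ and $\xi+\eta$, we obtain for all $x,y$
\[
\iint K_t(z,w)\,d\xi\,d\eta=(2\pi|t|)^{-d}\sigma^{d/2}\lesssim|t|^{-d}+|t|^{-d/2}.
\]
This bounds the norm of $U(t)$ from $L^1_xL^\infty_\xi$ to $L^\infty_xL^1_\xi$. The Riesz--Thorin theorem gives the result, since $d(1-2/r)=4/q$.
\end{proof}

\section{Strichartz estimates: non-endpoint case}\label{nonend}
For test functions $\Phi,\Psi$ consider
\[
\mathcal B(\Phi,\Psi)=\iint|\langle U(t-s)\Phi(s),\Psi(t)\rangle|\,ds\,dt.
\]
Everything will follow from the estimate
\begin{equation}\label{bil}
\mathcal B(\Phi,\Psi)\lesssim\|\Phi\|_{Y_q}\|\Psi\|_{Y_q}.
\end{equation}
It is trivial for $q=\infty$, because $U(t)$ is a contraction.

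\begin{lemma}\label{local}
Let $4<q<\infty$. Then \eqref{bil} holds if $\Phi$ and $\Psi$ vanish for $t\notin[0,2)$.
\end{lemma}
\begin{proof}
By Proposition \ref{fixed}, the integrand is at most a constant times
\[
|t-s|^{-4/q}\|\Phi(s)\|_{L^{r'}_xL^r_\xi}\|\Psi(t)\|_{L^{r'}_xL^r_\xi}.
\]
Apply \eqref{hls} with $p=q/2>2$.
\end{proof}

This is the only place where $q>4$ is needed. The rest of the section applies to every admissible pair for which the conclusion of Lemma \ref{local} is known.

\begin{lemma}\label{global}
Estimate \eqref{bil} holds for all test functions.
\end{lemma}
\begin{proof}
We may assume $q<\infty$. Let $\Phi_m$ and $\Psi_n$ be the restrictions to $t\in I_m$ and $t\in I_n$, and put $a_m=\|\Phi_m\|_{Y_q}$, $b_n=\|\Psi_n\|_{Y_q}$. We claim that
\[
\mathcal B(\Phi_m,\Psi_n)\lesssim(1+|m-n|)^{-2/q}a_mb_n.
\]
For $|m-n|\leq1$ this is Lemma \ref{local}, after a translation in time. For $|m-n|\geq2$ we have $|t-s|\geq|m-n|-1\geq1$, so it follows from Proposition \ref{fixed} and
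\[
\int_{I_m}\|\Phi(s)\|_{L^{r'}_xL^r_\xi}\,ds\lesssim a_m,\qquad
\int_{I_n}\|\Psi(t)\|_{L^{r'}_xL^r_\xi}\,dt\lesssim b_n.
\]
These are H\"older's inequality, together with $L^{r,2}\subset L^r$ if $q=4$. Now sum over $m,n$, using \eqref{dhls} with $p=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be a test function and let $\omega(s)$ be measurable, $|\omega|\leq1$. The square of the left-hand side below is at most $\mathcal B(\Phi,\Phi)$, so that
\begin{equation}\label{tt}
\Big\|\int\omega(s)e^{-is\Delta}V^*\Phi(s)\,ds\Big\|_{L^2}\lesssim\|\Phi\|_{Y_q}.
\end{equation}
Take $\omega=1$, pair the integral with $u_0$, and use \eqref{duality}. This gives $\|Ve^{it\Delta}u_0\|_{X_q}\lesssim\|u_0\|_{L^2}$, which is \eqref{hom}. It follows in turn that
\[
\int|\langle\Phi(s),Ve^{is\Delta}\varphi\rangle|\,ds\lesssim\|\Phi\|_{Y_q}\|\varphi\|_{L^2}
\]
for every $\Phi\in Y_q$. Hence the integral in \eqref{tt} exists weakly, and \eqref{tt} holds, for every $\Phi\in Y_q$. The choice $\Phi=VF$ gives \eqref{dual}.

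Next, for a measurable function $\omega(s,t)$ with $|\omega|\leq1$, let
\[
R_\omega\Phi(t)=Ve^{it\Delta}\int\omega(s,t)e^{-is\Delta}V^*\Phi(s)\,ds.
\]
We prove that
\begin{equation}\label{R}
\|R_\omega\Phi\|_{X_q}\lesssim\|\Phi\|_{Y_{\tilde q}},
\end{equation}
which is \eqref{ret} when $\omega$ is the indicator of $\{s<t\}$ and $\Phi=VF$. By \eqref{tt}, the operator $R_\omega$ is continuous from $Y_{\tilde q}$ to $X_\infty$. By density and \eqref{duality}, it therefore suffices to show that $|\langle R_\omega\Phi,\Psi\rangle|\lesssim\|\Phi\|_{Y_{\tilde q}}\|\Psi\|_{Y_q}$ for test functions. The adjoint of $R_\omega$ has the same form, with $\overline{\omega(t,s)}$ in place of $\omega(s,t)$, so we may assume $q\geq\tilde q$. The case $q=\infty$ has just been noted. The case $q=\tilde q$ is Lemma \ref{global}, since $|\langle R_\omega\Phi,\Psi\rangle|\leq\mathcal B(\Phi,\Psi)$. Lemma \ref{convex} gives the values in between.
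\end{proof}

\section{Strichartz estimates: endpoint case}\label{endcase}
It remains to extend Lemma \ref{local} to $q=4$. Throughout this section
\[
d\geq2,\qquad r=\frac{2d}{d-1},\qquad\psi(\alpha)=\min\{\alpha,\alpha^2\}^{(d-1)/3}\quad(\alpha\geq0).
\]
The hypothesis $d\geq2$ enters through the identity
\begin{equation}\label{psi}
\int_0^\infty\psi(\lambda\tau)^2\,\frac{d\tau}{\tau^d}=\frac6{d-1}\,\lambda^{d-1},\qquad\lambda\geq0.
\end{equation}

\begin{lemma}\label{line}
Every non-negative $h\in L^1(\R)$ satisfies $\int h\leq13+Q(h)$, where
\[
Q(h)=\iint h(s)\,\psi\big(|t-s|h(s)\big)\;h(t)\,\psi\big(|t-s|h(t)\big)\,ds\,dt.
\]
\end{lemma}
\begin{proof}
Let $m=\int h$, and write $\alpha=|t-s|h(s)$, $\beta=|t-s|h(t)$. In the integral $m^2=\iint h(s)h(t)\,ds\,dt$, the region where $\psi(\alpha)\psi(\beta)\geq1$ contributes at most $Q(h)$. By symmetry, its complement contributes at most twice as much as
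\[
N=\{(s,t):\ \psi(\alpha)\psi(\beta)<1,\ 0<h(t)\leq h(s)\}.
\]
On $N$ we have $\beta\leq\alpha$, hence $\beta<1$, and we claim that $\alpha\beta^2<1$. This is clear if $\alpha<1$, while for $\alpha\geq1$ we have $(\alpha\beta^2)^{(d-1)/3}=\psi(\alpha)\psi(\beta)<1$. Consequently
\[
h(t)\leq h(s)\min\{1,\alpha^{-3/2}\}\qquad\text{on }N.
\]
For fixed $s$, the integral in $t$ of the right-hand side is $2\int_0^\infty\min\{1,\alpha^{-3/2}\}\,d\alpha=6$. Thus $N$ contributes at most $6m$, and $m^2\leq12m+Q(h)$. If $m>13$, this gives $m\leq m(m-12)\leq Q(h)$.
\end{proof}

Integrating this inequality over all lines, we obtain a transport estimate for sets.

\begin{lemma}\label{sets}
For $E\subset\R^{2d}$ of finite measure, let $\rho_E(t,x)=|\{\xi:(x-t\xi,\xi)\in E\}|$. Then
\[
\int\|\rho_E(t)\|_{L^{r/r'}}^{2/r'}\,dt\lesssim|E|.
\]
\end{lemma}
\begin{proof}
Put $p=(d+1)/2$, so that $p'=r/r'$ and $(2p)'=2/r'$. Let $h\geq0$ be a test function on $\R\times\R^d$, and let $h_z(t)=h(t,x+t\xi)$ be its restriction to a line. By Lemma \ref{line},
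\begin{equation}\label{pairing}
\iint\rho_E\,h\,dx\,dt=\int_E\int h_z(t)\,dt\,dz\leq13|E|+\int_{\R^{2d}}Q(h_z)\,dz.
\end{equation}
Set $H(s,\tau)=\int h(s,y)\,\psi(\tau h(s,y))\,dy$. The map $z\mapsto(x+s\xi,x+t\xi)$ has Jacobian $|t-s|^d$. This and the Cauchy--Schwarz inequality give
\begin{align*}
\int Q(h_z)\,dz&=\iint H(s,|t-s|)\,H(t,|t-s|)\,\frac{ds\,dt}{|t-s|^d}\\
&\leq2\int_\R\int_0^\infty H(s,\tau)^2\,\frac{d\tau}{\tau^d}\,ds.
\end{align*}
By Minkowski's inequality and \eqref{psi},
\[
\Big(\int_0^\infty H(s,\tau)^2\,\frac{d\tau}{\tau^d}\Big)^{1/2}\lesssim\int h(s,y)^{1+(d-1)/2}\,dy=\|h(s)\|_{L^p}^p.
\]
Hence \eqref{pairing} yields $\iint\rho_Eh\lesssim|E|+\|h\|_{L^{2p}_tL^p_x}^{2p}$. We may assume $|E|>0$ and normalize $h$ so that the last two terms are equal. Then
\[
\iint\rho_E\,h\,dx\,dt\lesssim|E|^{1/(2p)'}\|h\|_{L^{2p}_tL^p_x},
\]
and the lemma follows by duality.
\end{proof}

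The passage from sets to functions produces exactly the Lorentz space of Theorem \ref{end}. Let $S_t(x,\xi)=(x+4\pi t\xi,\xi)$ be the free flow, which preserves Lebesgue measure.

\begin{proposition}\label{transport}
For $f\in L^2(\R^{2d})$ we have $\|f\circ S_{-t}\|_{L^2_tL^r_xL^{r',2}_\xi}\lesssim\|f\|_{L^2}$.
\end{proposition}
\begin{proof}
Let $E_\lambda=\{|f|>\lambda\}$. By \eqref{lorentz} and Minkowski's inequality in $L^{r/2}_x$,
\[
\|f\circ S_{-t}\|_{L^r_xL^{r',2}_\xi}^2\lesssim\int_0^\infty\lambda\,\|\rho_{E_\lambda}(4\pi t)\|_{L^{r/r'}}^{2/r'}\,d\lambda.
\]
By Lemma \ref{sets}, the integral of this in $t$ is at most a constant times $\int_0^\infty\lambda|E_\lambda|\,d\lambda=\frac12\|f\|_{L^2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{end}]
Let $\Phi,\Psi$ be test functions vanishing for $t\notin[0,2)$. For $s,t\in[0,2)$, formula \eqref{kernel} gives, with absolute constants $c_1,c_2>0$,
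\begin{align*}
K_{t-s}(S_tz,S_sw)&\leq\exp\big(-c_1|\xi-\eta|^2-c_1|x-y+2\pi(t+s)(\xi-\eta)|^2\big)\\
&\leq e^{-c_2|z-w|^2}.
\end{align*}
Define $\Phi^\sharp(w)=\int|\Phi(s,S_sw)|\,ds$, and likewise $\Psi^\sharp$. In $\mathcal B(\Phi,\Psi)$ we bound the kernel of $U(t-s)$ by its modulus, and replace $z$ by $S_tz$ and $w$ by $S_sw$. Young's inequality then gives
\[
\mathcal B(\Phi,\Psi)\leq\iint e^{-c_2|z-w|^2}\Phi^\sharp(w)\Psi^\sharp(z)\,dw\,dz\lesssim\|\Phi^\sharp\|_{L^2}\|\Psi^\sharp\|_{L^2}.
\]
For $f\geq0$, H\"older's inequality and Proposition \ref{transport} show that
\[
\int f\,\Phi^\sharp\,dw=\iint f(S_{-s}w)\,|\Phi(s,w)|\,dw\,ds\lesssim\|f\|_{L^2}\|\Phi\|_{L^2_tL^{r'}_xL^{r,2}_\xi}.
\]
The last norm is comparable to $\|\Phi\|_{Y_4}$, since $\Phi$ lives on two unit intervals. Hence $\|\Phi^\sharp\|_{L^2}\lesssim\|\Phi\|_{Y_4}$, and similarly for $\Psi$.

This proves the conclusion of Lemma \ref{local} for $q=4$. Lemma \ref{global} and the proof of Theorem \ref{main} therefore apply to all admissible pairs, including $P$, and Theorem \ref{end} follows.
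\end{proof}

\begin{remark}\rm
Estimate \eqref{R} has now been proved for all admissible pairs and all measurable $\omega$ with $|\omega|\leq1$. Thus the retarded estimates, the double endpoint included, remain true if the cut-off $s<t$ is replaced by any bounded measurable function of $(s,t)$.
\end{remark}

\end{document}
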